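\documentclass[a4paper,10pt,reqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\D}{\mathcal{D}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\dist}{dist}

\title{\textbf{Eigenvalue bounds and spectral stability for Lam\'e operators without singular integrals}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give a short proof of the bounds of Cassano, Cossetti and Fanelli for the eigenvalues, embedded ones included, of a Lam\'e operator with a complex matrix potential. The proof quotes no resolvent estimate and uses neither Riesz transforms nor Muckenhoupt weights. It rests on Newton's formula for radial potentials, which carries pointwise kernel bounds over from the Laplacian to the Lam\'e operator. The Lebesgue, Morrey--Campanato and Kerman--Sawyer bounds and the stability of the spectrum in three dimensions all follow in this way, and the $A_2$ hypothesis in two of the original theorems is removed.
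\end{abstract}

\section{Introduction}

We study the spectrum of $-\Delta^\ast+V$ in $L^2(\R^d)^d$, $d\geq2$, where
\[
 -\Delta^\ast u=-\mu\Delta u-(\lambda+\mu)\nabla\dive u,
 \qquad m:=\min\{\mu,\lambda+2\mu\}>0,
\]
is the Lam\'e operator and $V\colon\R^d\to\C^{d\times d}$ is measurable. No symmetry of $V$ is assumed.

For Schr\"odinger operators on the line, Abramov, Aslanyan and Davies~\cite{AAD} confined the complex eigenvalues to a disk by means of a pointwise bound on the Green function. In higher dimensions Frank~\cite{Frank} used instead the uniform Sobolev inequality of Kenig, Ruiz and Sogge~\cite{KRS}, and Frank and Simon~\cite{FS} included the positive eigenvalues. Resolvent estimates for $-\Delta^\ast$ were derived from the scalar ones in~\cite{BFPRV,Co,KLS}. Cossetti~\cite{Co} applied them to eigenvalues outside $[0,\infty)$, and Cassano, Cossetti and Fanelli~\cite{CCF} reached the entire point spectrum. Our purpose is to prove the theorems of~\cite{CCF} by a simpler route.

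Throughout the paper
\begin{equation}\label{eq:gamma}
 0\leq\gamma\leq\tfrac12\quad(\gamma\neq0\text{ if }d=2),\qquad
 q:=\gamma+\frac d2,\qquad \beta_\gamma:=\frac{(d-1)q}{d-2\gamma},
\end{equation}
and $|z|^0$ means $1$, also for $z=0$. We begin with the main result, \cite[Theorem~1.1]{CCF}.

\begin{theorem}\label{thm:Lp}
Assume~\eqref{eq:gamma} and let $|V|\in L^q(\R^d)$. Every eigenvalue $z\in\C$ of $-\Delta^\ast+V$ satisfies
\[
 |z|^\gamma\leq C_{\gamma,d}\,m^{-d/2}\int_{\R^d}|V|^{\gamma+d/2}\,dx .
\]
\end{theorem}

More singular potentials are measured by the Morrey--Campanato and Kerman--Sawyer norms. For a locally integrable $w\geq0$ these are
\begin{align*}
 \|w\|_{\mathcal L^{\alpha,p}}&:=\sup_{x,r}r^\alpha\Big(r^{-d}\int_{B_r(x)}w^p\,dy\Big)^{1/p},
 &&\alpha>0,\quad 1\leq p\leq d/\alpha,\\
 \|w\|_{\mathcal{KS}_\alpha}&:=\sup_Q\Big(\int_Qw\,dx\Big)^{-1}\int_Q\int_Q\frac{w(x)w(y)}{|x-y|^{d-\alpha}}\,dx\,dy,
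 &&0<\alpha<d,
\end{align*}
where $Q$ runs over the dyadic cubes with $\int_Qw>0$. The next two statements contain \cite[Theorems~1.2 and~1.3]{CCF}.

\begin{theorem}\label{thm:MC}
Assume~\eqref{eq:gamma} and let $|V|\in\mathcal L^{d/q,p}$, where $p\geq1$ and $\beta_\gamma<p\leq q$. Every eigenvalue $z\in\C$ of $-\Delta^\ast+V$ satisfies
\[
 |z|^\gamma\leq C_{\gamma,p,d}\,m^{-d/2}\,\|V\|_{\mathcal L^{d/q,p}}^{q}.
\]
\end{theorem}

\begin{theorem}\label{thm:KS}
Let $1/3\leq\gamma<1/2$ if $d=2$, and $0\leq\gamma<1/2$ if $d\geq3$. Put $\beta=\beta_\gamma$, $\alpha=d\beta/q$, and let $|V|^\beta\in\mathcal{KS}_\alpha$. Every eigenvalue $z\in\C$ of $-\Delta^\ast+V$ satisfies
\[
 |z|^\gamma\leq C_{\gamma,d}\,m^{-d/2}\,\big\||V|^\beta\big\|_{\mathcal{KS}_\alpha}^{q/\beta}.
\]
\end{theorem}

Taking $\gamma=0$ gives the following consequence.

\begin{corollary}
For $d\geq3$, the operator $-\Delta^\ast+V$ has no eigenvalue if one of the three right-hand sides above, with $\gamma=0$, is smaller than $1$.
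\end{corollary}

In three dimensions one can describe the whole spectrum, as Fanelli, Krej\v ci\v r\'ik and Vega~\cite{FKV} did for Schr\"odinger operators.

\begin{theorem}\label{thm:d3}
Let $d=3$ and suppose that, for some $a<m/2$,
\begin{equation}\label{eq:hardy}
 \int_{\R^3}|V||\varphi|^2\,dx\leq a\int_{\R^3}|\nabla\varphi|^2\,dx\qquad\text{for all }\varphi\in H^1(\R^3).
\end{equation}
Then $\sigma(-\Delta^\ast+V)=\sigma_{\mathrm c}(-\Delta^\ast+V)=[0,\infty)$.
\end{theorem}

\begin{remark}[Comparison of the statements]
Theorems~1.3 and~1.4 of~\cite{CCF} require $|V|$ to be a Muckenhoupt $A_2$ weight, and their constants deteriorate with its $A_2$ characteristic. Neither feature is present above.

Theorem~\ref{thm:d3} contains all of \cite[Theorems~1.4--1.6]{CCF}. The first two of these assume $a<m/(1+6c_V^2)$, the second with $a$ the Fefferman--Phong constant times $\|V\|_{\mathcal L^{2,p}}$. There $c_V$ bounds the Riesz transforms $\mathcal R_j$ on a weighted $L^2$ space, so the identity $\sum_j\mathcal R_j^2=-I$ forces $1+6c_V^2\geq3$. The third theorem concerns the Sobolev value $a=\frac{2^{4/3}}{3\pi^{4/3}}\|V\|_{L^{3/2}}$, and has $1+6\cot^2(\pi/12)>84$ in place of our $2$. (It uses the $\ell^{3/2}$ operator norm on matrices, which changes $a$ by a factor of at most $3^{1/6}$.) The explicit three-dimensional conditions of \cite[Corollaries~1.1--1.3]{CCF} are covered in the same way.
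\end{remark}

\begin{remark}[Comparison of the proofs]
The proofs in~\cite{Co,CCF} import three scalar resolvent estimates, one for each class of potentials (see~\cite{KRS,CS,Frank,LS}). To apply them, the datum is split into a divergence-free field and a gradient. Estimating the two pieces takes the Calder\'on--Zygmund theorem in the Lebesgue case and its weighted version in the other two cases. Morrey--Campanato potentials need in addition an $A_1$ majorant built from the maximal function. The Riesz transforms are also the tool in~\cite{BFPRV,KLS}.

We apply the Helmholtz projection to the \emph{kernel} instead of the datum. The kernel is radial, so its projection is computed by one integration in the radial variable (Lemma~\ref{lem:newton}). No singular integral appears, and one pointwise bound serves all the theorems. For $\gamma>0$, including the endpoint $\gamma=1/2$, Theorem~\ref{thm:Lp} then needs only textbook formulas for the Bessel and Gamma functions and the three lines theorem. For $\gamma=0$ we add the Hardy--Littlewood--Sobolev inequality. Theorems~\ref{thm:MC} and~\ref{thm:KS} use the classical trace inequalities~\eqref{eq:trace} for the positive kernel $|x|^{\alpha-d}$, on which the earlier proofs rely as well.
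\end{remark}

\begin{remark}[Origin of the ingredients]
Interpolation of complex powers of the resolvent, with the scalar kernel bound behind it, comes from~\cite{KRS}. Its weighted form appears in~\cite{CS,FSa,LS}, and our Lemma~\ref{lem:interp} is closest to the scalar argument of Lee and Seo~\cite{LS}. The approximation of eigenfunctions in Lemma~\ref{lem:eig} is that of~\cite{FS,CCF}. Section~\ref{sec:d3} combines Kato's factorization argument~\cite{Kato66} with the Weyl sequences of~\cite{FKV,CCF}; see~\cite{HK} for an abstract theory. Formula~\eqref{eq:stokes} is classical in substance: for the resolvent in $\R^3$ it is the time-harmonic form of Stokes' fundamental solution of elastodynamics~\cite[Chapter~4]{AR}, and rotation-invariant curl-free and divergence-free kernels are studied in~\cite{MG}. Our contribution is to apply this formula to complex powers, where it replaces the singular integral theory.
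\end{remark}

Section~\ref{sec:prelim} contains four lemmas, from which Theorems~\ref{thm:Lp}--\ref{thm:KS} are read off in Section~\ref{sec:proofs}. Theorem~\ref{thm:d3} is proved in Section~\ref{sec:d3}.

\subsection*{Notations}
\begin{itemize}
\item $|\cdot|$ is the Euclidean norm of a vector or the associated operator norm of a matrix. Norms of $V$ are norms of the function $|V|$. Another matrix norm would only change the constants in Theorems~\ref{thm:Lp}--\ref{thm:KS}.
\item $L^2$ and $H^{\pm1}$ are spaces of $\C^d$-valued fields, and $\|\cdot\|$ is the $L^2$ norm or operator norm. The product $\langle\cdot,\cdot\rangle$ is antilinear in its first entry and also denotes the pairing of $H^1$ with $H^{-1}$.
\item We write $V=WUW$ with $W:=|V|^{1/2}$ and $|U|\leq1$. We put $E_n:=\{1/n\leq|V|\leq n\}$, and $\D$ is the space of those $f\in L^2$ which vanish outside some $E_n$.
\item $H_0:=-\Delta^\ast$ and $R(z):=(H_0-z)^{-1}$ for $z\notin[0,\infty)$. Under each of our hypotheses $V$ will be seen to map $H^1$ boundedly to $H^{-1}$. The operator $H_V=-\Delta^\ast+V$ has domain $\{u\in H^1:H_0u+Vu\in L^2\}$. It is the m-sectorial form sum used in~\cite{CCF} whenever the form is closed and sectorial on $H^1$.
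\item $\widehat k(\xi):=\int e^{-ix\cdot\xi}k(x)\,dx$, $r:=|x|$, and $\Pi_x:=xx^t/|x|^2$. Radial functions are identified with their profiles. Complex powers are taken on the principal branch.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

The symbol of $H_0$ is $\mu|\xi|^2(I-\Pi_\xi)+(\lambda+2\mu)|\xi|^2\Pi_\xi$. Hence $F(H_0)$ has the symbol
\begin{equation}\label{eq:symbol}
 F(\mu|\xi|^2)\,I+\big[F((\lambda+2\mu)|\xi|^2)-F(\mu|\xi|^2)\big]\,\Pi_\xi .
\end{equation}
The first lemma passes from the kernel of $F(-\Delta)$ to that of $F(H_0)$.

\begin{lemma}\label{lem:newton}
Let $F(|\xi|^2)=\widehat k(\xi)$, where $k\in L^1(\R^d)$ is radial and continuous off the origin. Suppose that $|k(x)|\leq A|x|^{\alpha-d}$ for some $\alpha\geq d-1$. Then $F(H_0)$ is the convolution with an integrable matrix function $\G$, and
\[
 |\G(x)|\leq2A\,m^{-\alpha/2}|x|^{\alpha-d}.
\]
\end{lemma}

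\begin{proof}
Let $k_S$ and $k_P$ be the functions $c^{-d/2}k(x/\sqrt c)$ with $c=\mu$ and $c=\lambda+2\mu$ respectively, and let $h:=k_P-k_S$. The symbol~\eqref{eq:symbol} equals $\widehat k_SI+\widehat h\,\Pi_\xi$. Following Newton, we solve $\dive X=h$ by the radial field $X(x):=\eta(r)x$, where
\[
 \eta(r):=r^{-d}\int_0^rh(\rho)\rho^{d-1}\,d\rho=\int_{\mu^{-1/2}}^{(\lambda+2\mu)^{-1/2}}k(\tau r)\,\tau^{d-1}\,d\tau .
\]
The first expression gives $r\eta'=h-d\eta$, and the second gives $\eta\in L^1(\R^d)$. So the Jacobian matrix
\[
 DX=\eta I+(h-d\eta)\Pi_x
\]
is integrable and symmetric, with trace $h$. It is also the distributional Jacobian, since cutting off $X$ in $\{r<\varepsilon\}$ produces an error $O(\int_{r<\varepsilon}|\eta|\,dx)\to0$. By symmetry $\Delta X=\nabla\dive X=\nabla h$. Differentiating once more and taking Fourier transforms, we get $\widehat{DX}=\widehat h\,\Pi_\xi$ for $\xi\neq0$. Therefore $F(H_0)$ has the kernel
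\begin{equation}\label{eq:stokes}
 \G=k_SI+DX=(k_S+\eta)(I-\Pi_x)+\big(k_P-(d-1)\eta\big)\Pi_x .
\end{equation}
Each of $|k_S|$, $|k_P|$ and $\alpha|\eta|$ is at most $Am^{-\alpha/2}r^{\alpha-d}$, the last by the second expression for $\eta$. As $1\leq d-1\leq\alpha$, both coefficients in~\eqref{eq:stokes} obey the asserted bound, and so does $\G$.
\end{proof}

We call a pair $(\alpha,\beta)$ \emph{admissible} if
\begin{equation}\label{eq:adm}
 \beta\geq1,\qquad \beta+\frac{d-1}2\leq\alpha\leq\min\{d,2\beta\},\qquad(\alpha,\beta)\neq(d,d/2).
\end{equation}
In that case $\alpha\geq\alpha/2+(d-1)/2$, so $\alpha\geq d-1$. The example to keep in mind is $(\alpha,\beta)=(d,q)$ with $0<\gamma\leq1/2$, for which the next lemma gives a bounded kernel, just as in dimension one.

\begin{lemma}\label{lem:kernel}
Let $(\alpha,\beta)$ be admissible, $z\notin[0,\infty)$ and $t\in\R$. The convolution kernel of $(H_0-z)^{-\beta-it}$ is bounded in norm by
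\[
 C_{\alpha,\beta,d}\,e^{2\pi|t|}\,m^{-\alpha/2}\,|z|^{\alpha/2-\beta}\,|x|^{\alpha-d}.
\]
\end{lemma}

\begin{proof}
We use two formulas for the Bessel function $K_\nu=K_{-\nu}$ \cite[3.471.9 and 8.432.8]{GR}:
\begin{gather}
 \int_0^\infty\tau^{\nu-1}e^{-\kappa^2\tau-r^2/(4\tau)}\,d\tau=2\Big(\frac r{2\kappa}\Big)^\nu K_\nu(\kappa r),
 \qquad\kappa,r>0,\label{eq:B1}\\
 K_\nu(y)=\sqrt{\frac\pi{2y}}\,\frac{e^{-y}}{\Gamma(\nu+\frac12)}\int_0^\infty e^{-\tau}\tau^{\nu-\frac12}\Big(1+\frac\tau{2y}\Big)^{\nu-\frac12}d\tau,
 \qquad\Re y>0,\ \Re\nu>-\tfrac12.\label{eq:B2}
\end{gather}
Put $\zeta:=\beta+it$, $\nu:=\zeta-d/2$ and $s:=\beta+d/2-\alpha$. By~\eqref{eq:adm} we have $|\Re\nu|\leq s\leq1/2$ and $s>0$. Choose $\nu'=\pm\nu$ with $\Re\nu'\geq0$. If $\Re y>0$, the number $1+\tau/(2y)$ lies in the right half-plane and has modulus at least $\max\{1,\tau/(2|y|)\}$. Hence
\[
 \Big|\Big(1+\frac\tau{2y}\Big)^{\nu'-\frac12}\Big|
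 \leq e^{\pi|t|/2}\Big|1+\frac\tau{2y}\Big|^{s-\frac12}
 \leq e^{\pi|t|/2}\Big(\frac\tau{2|y|}\Big)^{s-\frac12}.
\]
Insert this in~\eqref{eq:B2} with order $\nu'$. The remaining integral is $\Gamma(\Re\nu'+s)<\infty$, and Stirling's formula gives $|\Gamma(b+it)|^{-1}\leq C_be^{\pi|t|/2}$ for $b\geq1/2$. Thus
\[
 |K_\nu(y)|\leq Ce^{\pi|t|}\,|y|^{-s}e^{-\Re y}.
\]
For $\Re\kappa>0$ it follows that
\begin{equation}\label{eq:k}
 k(x):=\frac{2(4\pi)^{-d/2}}{\Gamma(\zeta)}\Big(\frac r{2\kappa}\Big)^\nu K_\nu(\kappa r)
 \quad\text{satisfies}\quad
 |k(x)|\leq Ce^{2\pi|t|}\,|\kappa|^{\alpha-2\beta}\,r^{\alpha-d}e^{-r\Re\kappa}.
\end{equation}
When $\kappa>0$, formula~\eqref{eq:B1} says that $k$ is the kernel of $\Gamma(\zeta)^{-1}\int_0^\infty\tau^{\zeta-1}e^{-\kappa^2\tau}e^{\tau\Delta}\,d\tau$, so that $\widehat k(\xi)=(|\xi|^2+\kappa^2)^{-\zeta}$. By~\eqref{eq:k} both sides are holomorphic in $\Re\kappa>0$, so the identity persists there. Now take $\kappa=\sqrt{-z}$ and apply Lemma~\ref{lem:newton}.
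\end{proof}

For $w\geq0$ and $0<\alpha\leq d$, let $[w]_\alpha$ be the norm on $L^2(\R^d)$ of the integral operator with kernel $w(x)^{1/2}|x-y|^{\alpha-d}w(y)^{1/2}$. For $\alpha=d$ this operator has rank at most one, and $[w]_d=\int w\,dx$.

\begin{lemma}\label{lem:interp}
Let $(\alpha,\beta)$ be admissible and $[\,|V|^\beta]_\alpha<\infty$. Then
\begin{equation}\label{eq:BS}
 |\langle Wg,R(z)Wf\rangle|\leq M|z|^{-\theta}\|f\|\|g\|\qquad\text{for all }f,g\in\D,\ z\notin[0,\infty),
\end{equation}
with $\theta=1-\alpha/(2\beta)$ and $M=C_{\alpha,\beta,d}\big(m^{-\alpha/2}[\,|V|^\beta]_\alpha\big)^{1/\beta}$.
\end{lemma}

\begin{proof}
Let $\|f\|=\|g\|=1$ and consider
\[
 \Phi(\zeta):=e^{\zeta^2}\big\langle W^{\overline\zeta}g,(H_0-z)^{-\zeta}W^\zeta f\big\rangle,\qquad0\leq\Re\zeta\leq\beta .
\]
The function $\log W$ is bounded where $f$ or $g$ is non-zero, and
\[
 \|(H_0-z)^{-\zeta}\|\leq e^{\pi|\Im\zeta|}\dist(z,[0,\infty))^{-\Re\zeta}.
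\]
So $\Phi$ is bounded and continuous on the strip, holomorphic inside, and $|\Phi(it)|\leq e^{\pi|t|-t^2}\leq C$. On the other edge Lemma~\ref{lem:kernel} gives
\[
 |\Phi(\beta+it)|\leq Cm^{-\alpha/2}|z|^{\alpha/2-\beta}\,[\,|V|^\beta]_\alpha .
\]
The three lines theorem at $\zeta=1$ yields~\eqref{eq:BS}.
\end{proof}

The last lemma turns~\eqref{eq:BS} into a bound for all eigenvalues, embedded or not.

\begin{lemma}\label{lem:eig}
Suppose that~\eqref{eq:BS} holds with some $M,\theta\geq0$. Then $W$ is bounded from $H^1$ to $L^2$ and from $L^2$ to $H^{-1}$, and $\|WR(z)W\|\leq M|z|^{-\theta}$ for $z\notin[0,\infty)$. Every eigenvalue $z\in\C$ of $H_V$ satisfies $|z|^\theta\leq M$.
\end{lemma}

\begin{proof}
Taking $z=-1$ and $g=f$ in~\eqref{eq:BS} gives $\|Wf\|_{H^{-1}}\leq C\|f\|$ on $\D$. For $u\in H^1$ and $f=\mathbf 1_{E_n}Wu$ we obtain $\|f\|^2=\langle Wf,u\rangle\leq C\|f\|\|u\|_{H^1}$. Letting $n\to\infty$, we see that $W\colon H^1\to L^2$ is bounded, and by duality so is $W\colon L^2\to H^{-1}$. The bound on $WR(z)W$ follows because $\D$ is dense among the $L^2$ fields that vanish where $W$ does.

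Let $(H_0-z)u=-Vu$ with $0\neq u\in H^1$. For small $\varepsilon>0$ we have $|\Im z+\varepsilon|\geq\varepsilon$, and we put
\[
 u_\varepsilon:=-R(z+i\varepsilon)WUWu=u+i\varepsilon R(z+i\varepsilon)u .
\]
The symbol of $\varepsilon R(z+i\varepsilon)$ has norm at most $1$ and tends to zero almost everywhere as $\varepsilon\to0$. By dominated convergence $u_\varepsilon\to u$ in $H^1$, and so $Wu_\varepsilon\to Wu$ in $L^2$. Moreover $Wu\neq0$, for otherwise every $u_\varepsilon$ would vanish. It remains to let $\varepsilon\to0$ in
\[
 |z+i\varepsilon|^\theta\,\|Wu_\varepsilon\|\leq M\|Wu\|.\qedhere
\]
\end{proof}

\section{Proofs}\label{sec:proofs}

If $(\alpha,\beta)$ is admissible and $\alpha=d\beta/q$, then $\theta=\gamma/q$ in Lemma~\ref{lem:interp}. By Lemma~\ref{lem:eig}, every eigenvalue of $H_V$ then satisfies
\begin{equation}\label{eq:master}
 |z|^\gamma\leq Cm^{-d/2}\,[\,|V|^\beta]_\alpha^{q/\beta}.
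\end{equation}
It remains to choose $\beta$.

\subsection{Proof of Theorem~\ref{thm:Lp}}

For $0<\gamma\leq1/2$ take $(\alpha,\beta)=(d,q)$. Since $[\,|V|^q]_d=\int|V|^q\,dx$, inequality~\eqref{eq:master} is the assertion.

For $\gamma=0$ and $d\geq3$ take $(\alpha,\beta)=(d-1,(d-1)/2)$. By the Hardy--Littlewood--Sobolev inequality \cite[Theorem~4.3]{LL}, the kernel $|x-y|^{\alpha-d}$ defines a bounded bilinear form on $L^{2d/(d+\alpha)}(\R^d)$. H\"older's inequality then gives $[w]_\alpha\leq C\|w\|_{L^{d/\alpha}}$. Hence $[\,|V|^\beta]_\alpha\leq C\|V\|_{L^{d/2}}^\beta$, and~\eqref{eq:master} concludes the proof.\qed

\subsection{Proofs of Theorems~\ref{thm:MC} and~\ref{thm:KS}}

For $0<\alpha<d$, the number $[w]_\alpha$ is a constant multiple of $\|w^{1/2}(-\Delta)^{-\alpha/4}\|^2$. The trace inequalities of Kerman and Sawyer \cite[Theorem~2.3]{KS} and of Fefferman and Phong (see~\cite{Fe} for $\alpha=2$ and~\cite{SW,Pe} in general) therefore read
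\begin{equation}\label{eq:trace}
 [w]_\alpha\leq C_{\alpha,d}\|w\|_{\mathcal{KS}_\alpha},\qquad
 [w]_\alpha\leq C_{\alpha,p_0,d}\|w\|_{\mathcal L^{\alpha,p_0}}\quad(1<p_0\leq d/\alpha).
\end{equation}

Take $\beta=\max\{1,\beta_\gamma\}$ and $\alpha=d\beta/q$. Under the hypotheses of either theorem $\beta<q$, so $\alpha<d$. Also $\alpha\leq2\beta$ because $\gamma\geq0$, and $\alpha\geq\beta+(d-1)/2$ is equivalent to $\beta\geq\beta_\gamma$. The pair is thus admissible.

In Theorem~\ref{thm:KS} we have $\beta_\gamma\geq1$, and the result follows from~\eqref{eq:master} and the first inequality in~\eqref{eq:trace}. In Theorem~\ref{thm:MC} with $p>1$ we have $p>\beta$, and the result follows from~\eqref{eq:master} and the second inequality with $p_0=p/\beta$, since $\||V|^\beta\|_{\mathcal L^{\alpha,p/\beta}}=\|V\|_{\mathcal L^{d/q,p}}^\beta$.

The value $p=1$ occurs only when $\beta_\gamma<1$, that is, when $d=2$ and $0<\gamma<1/3$. Then $\alpha=2/q\in(3/2,2)$, and both pairs $(\alpha\pm\delta,1)$ are admissible for some $\delta>0$. With $\ell:=(m/|z|)^{1/2}$, Lemma~\ref{lem:kernel} bounds the kernel $\G$ of $R(z)$ by
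\[
 |\G(x)|\leq Cm^{-1/q}|z|^{-\gamma/q}\,r^{\alpha-2}\min\{r/\ell,\ell/r\}^\delta .
\]
Since $\int_{B_r(x)}|V|\leq r^{2-\alpha}\|V\|_{\mathcal L^{\alpha,1}}$, summing over the shells $2^{j-1}\ell\leq|x-y|<2^j\ell$ gives
\[
 \sup_x\int|\G(x-y)||V(y)|\,dy\leq Cm^{-1/q}|z|^{-\gamma/q}\,\|V\|_{\mathcal L^{\alpha,1}}\sum_{j\in\mathbb Z}2^{-\delta|j|}.
\]
By Schur's test with test function $W$, estimate~\eqref{eq:BS} holds with $\theta=\gamma/q$ and $M=Cm^{-1/q}\|V\|_{\mathcal L^{\alpha,1}}$. Lemma~\ref{lem:eig} finishes the proof.\qed

\section{Spectral stability in three dimensions}\label{sec:d3}

Let $d=3$ and assume~\eqref{eq:hardy} with $a<m/2$. Since $\langle u,H_0u\rangle\geq m\|\nabla u\|^2$, the form of $H_V$ is closed and sectorial on $H^1$. Hence $H_V$ is m-sectorial and $H_V^\ast=H_{V^\ast}$, where $V^\ast$ is the adjoint matrix \cite[Theorems~VI.2.1 and~VI.2.5]{Kato}.

\begin{lemma}\label{lem:d3}
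Estimate~\eqref{eq:BS} holds with $\theta=0$ and $M=2a/m<1$.
\end{lemma}

\begin{proof}
The kernel of $(-\Delta-z)^{-1}$ is $e^{-\sqrt{-z}\,r}/(4\pi r)$. By Lemma~\ref{lem:newton} with $\alpha=2$, the kernel of $R(z)$ has norm at most $(2/m)(4\pi r)^{-1}$. By~\eqref{eq:hardy}, the scalar operator $T_\varepsilon:=W(-\Delta+\varepsilon)^{-1/2}$ has norm at most $\sqrt a$. For $f,g\in\D$, monotone convergence now gives
\[
 |\langle Wg,R(z)Wf\rangle|\leq\frac2m\lim_{\varepsilon\downarrow0}\big\langle T_\varepsilon^\ast|g|,T_\varepsilon^\ast|f|\big\rangle\leq\frac{2a}m\|f\|\|g\|.\qedhere
\]
\end{proof}

Theorem~\ref{thm:d3} is the conjunction of the three facts below.

\subsection{Absence of point and residual spectrum}

By Lemmas~\ref{lem:eig} and~\ref{lem:d3}, an eigenvalue of $H_V$ would give $1\leq2a/m$, which is false. The same applies to $H_V^\ast$, because $|V^\ast|=|V|$. So $H_V-z$ is injective with dense range for every $z\in\C$, and $\sigma(H_V)=\sigma_{\mathrm c}(H_V)$.

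\subsection{Absence of spectrum outside \texorpdfstring{$[0,\infty)$}{the half-line}}

Let $z\notin[0,\infty)$ and $f\in L^2$. Since $\|WR(z)WU\|<1$, there is $\phi\in L^2$ with
\[
 \phi+WR(z)WU\phi=WR(z)f .
\]
The field $u:=R(z)(f-WU\phi)\in H^1$ satisfies $Wu=\phi$, hence $(H_0-z)u=f-Vu$. The closed injective operator $H_V-z$ is therefore onto, and $z\notin\sigma(H_V)$.

\subsection{The half-line belongs to the spectrum}

Let $z\geq0$. Fix $\varphi\in C_0^\infty(\R^3)$ of unit $L^2$ norm and set
\[
 \varphi_n(x):=n^{-3/2}\varphi(x/n),\qquad u_n(x):=\varphi_n(x)\,e^{i\sqrt{z/\mu}\,x_2}\,(1,0,0).
\]
The plane wave in this product is divergence-free and is annihilated by $-\Delta^\ast-z$. By the product rule, $\|(H_0-z)u_n\|=O(1/n)$. By~\eqref{eq:hardy}, $\|Wu_n\|\leq\sqrt a\,\|\nabla\varphi_n\|=O(1/n)$. Consequently $(H_0+V-z)u_n\to0$ in $H^{-1}$.

If $z$ were not in $\sigma(H_V)$, the fields $\psi_n:=(H_V^\ast-z)^{-1}u_n$ would be bounded in $H^1$ by the closed graph theorem. This would give
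\[
 1=\langle(H_V^\ast-z)\psi_n,u_n\rangle=\langle\psi_n,(H_0+V-z)u_n\rangle\longrightarrow0,
\]
a contradiction. Thus $[0,\infty)\subset\sigma(H_V)$, and Theorem~\ref{thm:d3} is proved.\qed

\end{document}
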